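\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sw}{SW}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Small exotic 4-manifolds from one surface bundle]{Small exotic 4-manifolds with free abelian fundamental group from one surface bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57R55; Secondary 57K40, 57K43}

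\begin{abstract}
We give a short proof of a theorem of Bais, Torres and Zuddas. For each of eight small 4-manifolds with fundamental group $\Z$ or $\Z^2$, it provides infinitely many irreducible smooth structures that agree after one stabilization. We treat the eight cases together by summing with a single genus two surface bundle over the 2-torus. The other summand then lifts to the universal cover, and this reduces the equivariant intersection form to integer intersection numbers. All of our examples are symplectic.
\end{abstract}

\maketitle

\section{Introduction.}

Symplectic sums and Luttinger surgeries produce many small 4-manifolds with free abelian fundamental group \cite{AP2, BK, Torres}. Their homeomorphism types are governed by the equivariant intersection form, about which the constructions give little direct information. Bais-Torres-Zuddas \cite{BTZ} identified this form for examples with fundamental group $\Z$ or $\Z^2$ and Euler characteristic between five and eight, and so obtained exotic smooth structures on explicit connected sums.

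Their argument starts from Baldridge-Kirk's computation of the fundamental group of the complement of six tori in a symplectic sum, together with sixteen surfaces that generate the second homology of the sum. After four or five torus surgeries, they modify the surviving surfaces until a whole basis lifts to the universal cover, and they control the intersections of the lifts with a handle decomposition. Irreducibility of the non-symplectic members requires a separate gauge-theoretic argument. The details are given for Euler characteristic six.

In this note we choose the examples so that these steps are not needed. We sum a small symplectic 4-manifold $W$ with a fixed surface bundle over $T^2$ whose monodromy kills the entire fundamental group of the $W$ side. That side lifts to the universal cover, so its contribution to the equivariant form consists of integers. The rest of the form is determined by one or two isotropic classes, and we never compute the intersections among their duals. At most two Luttinger surgeries are used, and no fundamental group computation is imported. Knot surgery with fibered knots then gives infinite families, whose members are irreducible because they are minimal and symplectic.

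\begin{thm}\label{Main}
For each $k\in\{2,3,4,5\}$ there are two sequences $M_{p,k}$ and $N_{p,k}$, indexed by $p\in\N=\{0,1,2,\dots\}$, of pairwise non-diffeomorphic closed smooth oriented 4-manifolds such that the following holds for every $p$.
\begin{enumerate}
\item Both $M_{p,k}$ and $N_{p,k}$ are irreducible and carry a symplectic structure of Kodaira dimension two.
\item Their homeomorphism types are
\begin{align*}
M_{p,k}&\cong_{\mathcal C^0} 2\CP^2\cs (k+1)\CPbar^2\cs (S^1\times S^3),\\
N_{p,k}&\cong_{\mathcal C^0} 2\CP^2\cs (k+1)\CPbar^2\cs (T^2\times S^2).
\end{align*}
\item One stabilization removes the dependence on $p$:
\begin{align*}
M_{p,k}\cs(S^2\times S^2)&\cong_{\mathcal C^\infty} M_{0,k}\cs(S^2\times S^2),\\
N_{p,k}\cs(S^2\times S^2)&\cong_{\mathcal C^\infty} N_{0,k}\cs(S^2\times S^2).
\end{align*}
\end{enumerate}
\end{thm}

\begin{remark}
Theorem \ref{Main} contains \cite[Theorem 1]{BTZ}, which asserts irreducibility for $p\neq0$ and a symplectic structure for $p=1$. We use no result of \cite{BTZ}, and we do not claim that our examples are diffeomorphic to theirs.
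\end{remark}

\begin{remark}
Several ingredients are borrowed. The pairs in Section \ref{Blocks} are of a kind familiar from \cite{AP1, AP2, BK, FSpin}. In particular, the braided surface for $k=2$ is due to Akhmedov-Park \cite{AP2}, and the relations that we derive in its complement are close to theirs and to those of Kirk \cite{Kirk}; see \cite[Lemma 2.1]{BK2}. Killing a fiber group by a mapping class is the idea behind twisted fiber sums \cite{OS}, and knot surgery on rim tori comes from \cite{FSrim}. The plan of computing with liftable surfaces is that of \cite{BTZ}, and the compression in Lemma \ref{Compression} resembles the procedure in \cite[Section 5]{BTZ}. The stabilization argument is that of Baykur-Sunukjian \cite{BS} and Baykur \cite{Baykur}. What we add is the choice of monodromy and the resulting computation of the form.
\end{remark}

Section \ref{Prelim} states the results that we quote and proves an algebraic criterion. The manifolds $M_{0,k}$ and $N_{0,k}$ are built in Section \ref{Construction}. Section \ref{Surfaces} supplies the surfaces that are used in Section \ref{Prototypes} to determine the homeomorphism types. Stabilization is the subject of Section \ref{Stab}, and the proof of Theorem \ref{Main} is assembled in Section \ref{Proof}.

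Manifolds are smooth and oriented, and homology has integer coefficients unless others are shown. We write $\nu(\cdot)$ for an open tubular neighbourhood and $[g,h]=ghg^{-1}h^{-1}$.

\section{Background results and tools.}\label{Prelim}

\subsection{The equivariant intersection form}
Let $X$ be a closed 4-manifold with fundamental group $\pi$, and put $\Lambda=\Z[\pi]$. The equivariant intersection form is the hermitian form
\[
\lambda(u,v)=\sum_{g\in\pi}(u\cdot gv)\,g
\]
on $\pi_2(X)=H_2(\widetilde X)$. We call a connected space mapped to $X$ \emph{liftable} if its fundamental group has trivial image in $\pi$. A closed liftable surface defines a class in $\pi_2(X)$ once a lift is chosen.

Distinct lifts of a liftable \emph{subset} are disjoint. Hence $\lambda(S,S)=S\cdot S$ for an embedded liftable surface $S$. Likewise, a lift of a liftable codimension zero submanifold $P$ gives a map $H_2(P)\to\pi_2(X)$ under which $\lambda$ pulls back to the integer intersection form of $P$. We omit this map from the notation.

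\subsection{Recognizing the homeomorphism type}
We rely on the same classification theorem as \cite{BTZ}.

\begin{theorem}[{\cite{FQ, StongWang}, \cite[Theorem A]{HKT}}]\label{Classification}
Two closed smooth 4-manifolds with fundamental group $\Z$ or $\Z^2$ and with non-spin universal covers are homeomorphic if their equivariant intersection forms are isometric.
\end{theorem}

Put $X_\pi=S^1\times S^3$ if $\pi=\Z$, and $X_\pi=T^2\times S^2$ if $\pi=\Z^2$. The next lemma comes from the usual normal form for metabolic forms.

\begin{lemma}\label{Criterion}
Let $\pi$ be $\Z$ or $\Z^2$. Suppose that $\pi_2(X)$ contains classes $\ell_1,\dots,\ell_q$, $u_1,\dots,u_r$, $v_1,\dots,v_r$, with $r\geq1$ and $q+2r=\chi(X)$, such that
\begin{itemize}
\item $L=(\lambda(\ell_i,\ell_j))$ is an odd unimodular integer matrix;
\item $\lambda(u_i,u_j)=0$ and $\lambda(u_i,\ell_j)=0$ for all $i,j$;
\item the matrix $(\lambda(u_i,v_j))$ is invertible over $\Lambda$.
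\end{itemize}
Then $X$ is homeomorphic to $a\CP^2\cs b\CPbar^2\cs X_\pi$, where $a+b=\chi(X)$ and $a-b=\sigma(L)$.
\end{lemma}

\begin{proof}
Replace the $v_j$ by linear combinations so that $\lambda(u_i,v_j)=\delta_{ij}$, and then subtract combinations of the $\ell_i$ so that $\lambda(\ell_i,v_j)=0$. Since $\pi$ has no element of order two, the hermitian matrix $(\lambda(v_i,v_j))$ can be written as $S+H+\overline H{}^{\,T}$ with $S$ an integer diagonal matrix. Replacing $v_i$ by $v_i-\sum_jH_{ij}u_j$ turns the Gram matrix of all the classes into
\[
L\oplus\begin{pmatrix}0&I\\ I&S\end{pmatrix}.
\]
This integer form is unimodular, odd and indefinite, so it is isometric to $a\langle1\rangle\oplus b\langle-1\rangle$. In particular, $\widetilde X$ is non-spin and the classes span a free orthogonal summand of $\pi_2(X)$.

For $i\neq2$ the module $H_i(\widetilde X)$ is $0$ or $\Z$, so $\pi_2(X)$ has rank $\chi(X)$ over the domain $\Lambda$. The orthogonal complement of our summand is therefore torsion, and so it equals the radical of $\lambda$. The radical is isomorphic to $H^2(\pi;\Lambda)\cong\pi_2(X_\pi)$ by \cite[Corollary 3.2]{HKT}. Thus $\lambda$ is isometric to the form of the connected sum, and Theorem \ref{Classification} applies.
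\end{proof}

\subsection{Symplectic operations and irreducibility}\label{Symplectic}
A symplectic 4-manifold is minimal if it contains no symplectic sphere of square $-1$. A 4-manifold is irreducible if each of its splittings as a connected sum of two manifolds has a homotopy sphere as a summand. We use the following facts about closed symplectic 4-manifolds.

\begin{enumerate}
\item[(S1)] (Gompf \cite{Gompf}.) The sum of two such manifolds along symplectic surfaces of square zero and equal genus is symplectic. Up to scale, the forms are unchanged away from the surfaces. A connected oriented Lagrangian surface that is non-zero in real homology becomes symplectic after a perturbation of the form.

\item[(S2)] (Usher \cite{Usher}.) Such a sum is minimal if the genus is positive, neither summand is an $S^2$-bundle, and neither surface complement contains a sphere of square $-1$.

\item[(S3)] (\cite{Luttinger, ADK}, \cite[Proposition 3.1]{HoLi}.) Luttinger surgery on a Lagrangian torus $T$, along an essential simple curve in $T$, reglues $\nu(T)$ so that the product of the meridian and the Lagrangian push-off of the curve bounds a disk. The result is symplectic, it has the same $\chi$ and $\sigma$, and it is minimal if the original manifold is. For a product of curves in a product of surfaces, Lagrangian push-offs are product push-offs.

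\item[(S4)] (Taubes \cite{Taubes1, Taubes2}, Kotschick \cite{Kotschick}.) Let $X$ be minimal with $b_2^+>1$. Its Seiberg-Witten invariant is non-zero. If $\pi_1(X)$ is residually finite, then $X$ is irreducible. If $K_X^2=2\chi+3\sigma$ is positive, then so is $K_X\cdot[\omega]$, which means that $X$ has Kodaira dimension two.
\end{enumerate}

\subsection{Knot surgery and infinitely many smooth structures}\label{KnotSurgery}
Let $R\subset X$ be an embedded torus of square zero, and let $m\subset\partial\nu(R)$ be a push-off of an essential simple curve in $R$. Let $K_p$ be the connected sum of $p$ trefoils and let $V_p$ be its exterior. Identify the tori $\partial V_p$ with each other by meridian and longitude. Identify the closure of $\nu(R)$ with $S^1\times V_0$ so that $m$ is the meridian of the unknot $K_0$, and set
\begin{equation}\label{Xp}
X_p=(X\setminus\nu(R))\cup(S^1\times V_p).
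\end{equation}
Thus $X_0=X$. The standard homology equivalence $V_p\to V_0$, which is the identity on the boundary, induces a degree one homology equivalence $f\colon X_p\to X$.

Suppose that $b_2^+(X)>1$, that $H_1(X)$ is torsion-free, and that $[R]\neq0$ in $H_2(X;\R)$. The Fintushel-Stern formula \cite{FSknot} reads
\begin{equation}\label{SWformula}
\Sw_{X_p}=\pm\Sw_X\cdot\,(t^2-1+t^{-2})^p\ \in\ \Z[H^2(X)],
\end{equation}
where $t$ is the Poincar\'e dual of $[R]$. It holds in this generality by the gluing theorem of Taubes \cite{Taubes3} and the computation of Meng-Taubes \cite{MengTaubes}. The ring $\Z[H^2(X)]$ has unique factorization, and the number of prime factors of a non-zero Seiberg-Witten invariant, counted with multiplicity, is a diffeomorphism invariant. Hence the $X_p$ are pairwise non-diffeomorphic whenever $\Sw_X\neq0$.

\section{A construction of minimal symplectic 4-manifolds.}\label{Construction}

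Based loops $a_1,b_1,a_2,b_2$ on a genus two surface $\Sigma$ are \emph{standard generators} if they cut it into an octagon with boundary word $[a_1,b_1][a_2,b_2]$. We always denote by $c$ the simple closed curve that joins the midpoints of the two sides labelled $b_1$. It is freely homotopic to $a_1$, it crosses $b_1$ once, and it misses $a_1$, $a_2$ and $b_2$.

\subsection{Four building blocks}\label{Blocks}
For a genus two surface $\Sigma\subset W$ of square zero, write $P=W\setminus\nu(\Sigma)$ and $\partial P=\Sigma\times S^1$. Let $\mu$ be the circle factor. Loops in $\Sigma$ are regarded as loops in a fixed copy $\Sigma_0=\Sigma\times\{1\}\subset\partial P$.

\begin{proposition}\label{Block}
For each $k\in\{2,3,4,5\}$ there are a closed symplectic 4-manifold $W$, a symplectic genus two surface $\Sigma\subset W$ of square zero with standard generators, a Lagrangian torus $R\subset\Int P$, and a push-off $m$ of an essential simple curve in $R$, with the following properties.
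\begin{enumerate}
\item We have $\chi(W)=k-1$ and $\sigma(W)=1-k$. The number $b_2(W)$ is $k+3$ if $k\leq3$ and $k+1$ if $k\geq4$. Some torus $F$ meets $\Sigma$ transversely in one point, and every sphere of square $-1$ meets $\Sigma$.
\item The image of $\pi_1(\Sigma)$ normally generates $\pi_1(W)$.
\item In $\pi_1(P\setminus R)$ we have $[a_1,b_2]=1$, and the normal closure of $[a_2,b_1]$ contains $a_1$, $\mu$ and $m$.
\item There is a connected, possibly singular, surface $G$ in $P$ with $R\cdot G=\pm1$. If $k\leq3$, it is closed. If $k\geq4$, its boundary is a loop in $\Sigma_0$, and $R$ is parallel to $c'\times S^1\subset\partial P$ for a curve $c'$ disjoint from $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F=\R^2/\Z^2$, and choose a surface $C$ and an integer $n$ from the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
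$k$&$C$&$n$&Points smoothed&Points blown up\\
\hline
$2$&$T^2$&$2$&$z_0$&$z_1$\\
$3$&$T^2$&$1$&$z_0$&two regular points\\
$4$&$S^2$&$3$&$z_0,z_1$&$z_2$ and two regular points\\
$5$&$S^2$&$2$&$z_0,z_1$&four regular points\\
\hline
\end{tabular}
\end{center}
Give $F\times C$ a product symplectic form. Fix a small $\eps>0$ and a coordinate disk $\Delta=\{|w|\leq1+\eps\}\subset C$. Let $h(s)=e^{2\pi i\tau(s)/n}$, where $\tau\colon\R\to\R$ is smooth, vanishes near $[-\eps,\eps]$, and satisfies $\tau(s+1)=\tau(s)+1$. The braided torus
\[
B=\{(s,t,h(s)) : s\in\R/n\Z,\ t\in\R/\Z\}\subset F\times C
\]
is embedded, and it is symplectic because the area form of $C$ vanishes on it. It meets $C=\{(0,0)\}\times C$ in the $n$ points $z_j=(0,0,h(j))$, near which $B\cup C$ is a pair of coordinate planes.

Smooth and blow up points of $B\cup C$ as listed in the table. Since $(B+C)^2=2n$, the result is a symplectic genus two surface $\Sigma$ of square zero in $(F\times C)\cs(k-1)\CPbar^2$. This manifold has the required $\chi$ and $\sigma$, and a generic torus $F\times\{w\}$ with $w\notin\Delta$ meets $\Sigma$ once.

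\smallskip
\emph{The cases $k=4,5$.} Let $W$ be this blow-up, with exceptional classes $E_i$. A sphere of square $-1$ has class $a[C]\pm E_i$. Its intersection number with $\Sigma$ is $an\pm\Sigma\cdot E_i$, which is non-zero since $0<\Sigma\cdot E_i<n$. This proves (1). Some exceptional sphere meets $\Sigma$ once, so $\mu$ is trivial in $\pi_1(P)$ and $\pi_1(P)=\pi_1(W)=\pi_1(F)=\Z^2$.

The surface $\Sigma$ consists of $B$ and a tube, made from $C$, that is attached at $(s,t)=(0,0)$ and $(1,0)$. Choose the standard generators so that $c$ is the belt circle of the tube. It is trivial in $\pi_1(P)$. Consider the curves $c'=\{s=3/2\}$ and $g'=\{t=1/2\}$ on $B$, and the loop $g$ that follows $[0,1]\times\{0\}$ and returns through the tube. They represent $(0,1)$, $(n,0)$ and $(1,0)$ in $\Z^2$, respectively, which proves (2). A loop homologous to $g'-ng$ in $\Sigma_0$ bounds a singular disk $G$ in $P$ and has intersection number $\pm1$ with $c'$.

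In a symplectic product neighbourhood $\Sigma\times D^2$ larger than $\nu(\Sigma)$, let $R\subset\Int P$ be the product of $c'$ and a circle centered at the origin. This torus is Lagrangian and satisfies (4). Let $m$ be the outward push-off of its circle factor. The region beyond the radius of $R$ is a copy of $P$ that contains $m$, and both $c$ and $\mu$ can be pushed into it without meeting $R$. So $a_1$, $\mu$ and $m$ are trivial in $\pi_1(P\setminus R)$, which proves (3).

\smallskip
\emph{The cases $k=2,3$.} Let $A=[-\eps,\eps]^2\subset F$. The smoothing and the blow-ups take place away from
\[
U=(F\setminus\Int A)\times(C\setminus\Int\Delta),
\]
and $U$ misses $\Sigma$. Take $((-\eps,-\eps),1+\eps)$ as base point. Let $\alpha,\beta$ be the $s$- and $t$-circles through it, and let $\gamma,\delta$ be a standard pair of loops in the second factor of $U$. In the interiors of the two factors, take disjoint parallels $\alpha',\alpha''$ of $\alpha$ and parallels $\gamma',\delta'$ of $\gamma,\delta$. The tori
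\[
T'=\alpha'\times\delta'\qquad\text{and}\qquad R=\alpha''\times\gamma'
\]
are disjoint and Lagrangian. Let $W$ be the result of Luttinger surgery on $T'$ along $\alpha'$, and let $m=\alpha''\times\{\mathrm{pt}\}$.

The surgery turns $F\times C$ into the $F$-bundle over $C$ whose monodromy is a Dehn twist about $\alpha$ along $\gamma$ and is trivial along $\delta$ \cite{ADK}. This is the Kodaira-Thurston manifold. It is aspherical, it has first homology $\Z^3$, and its fundamental group is generated by $\alpha,\beta,\gamma,\delta$. A sphere of square $-1$ in its blow-up $W$ therefore has class $\pm E_i$, and (1) follows.

The torus $G=\beta\times\delta$ misses $T'$ and meets $R$ once, which proves (4). The torus $\alpha\times\delta$ misses $T'\cup R$, while $\beta\times\gamma$ misses $R$ and meets $T'$ once. The push-offs $\alpha'\times\{\mathrm{pt}\}$ and $m$ are freely homotopic to $\alpha$ in $U\setminus(T'\cup R)$: first move the second coordinate to the base point, and then move the circle. Writing $\sim$ for conjugacy, we obtain in $\pi_1(P\setminus R)$
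\begin{equation}\label{Relations}
[\alpha,\delta]=1,\qquad m\sim\alpha\sim[\gamma,\beta]^{\pm1}.
\end{equation}

It remains to compare these loops with generators of $\pi_1(\Sigma)$. Let $\Delta_0=\{|w-1|\leq\eps\}$. The ball $A\times\Delta_0$ meets $\Sigma$ in the smoothing annulus, a pushed-in Hopf band, whose complement in the ball has fundamental group $\Z$ generated by a meridian. Base $\Sigma$ on this annulus, and join the base point of $\partial P$ to that of $U$ inside the ball. Then, with suitable orientations,
\[
\mu=\partial\Delta_0=\partial A=[\alpha,\beta]^{\pm1}.
\]
We claim that $\partial\Delta$ is a power of $\mu$. If $n=1$, it equals $\partial\Delta_0$. If $n=2$, it is the product of $\partial\Delta_0$ and a meridian of $B$ near $z_1$, based along an arc in $\{(-\eps,-\eps)\}\times\Delta$. The loop $\partial A$ slides along this arc to a meridian of $C$ near $z_1$. The twice punctured exceptional sphere shows that these two meridians are inverse to each other, and the claim follows.

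Choose standard generators so that $a_1,b_1$ follow the lifts of $\alpha^n,\beta$ to $B$, and $a_2,b_2$ follow $\gamma,\delta$ on $C$. Push the first two radially out to $F\times\partial\Delta$, and the last two to $\{(-\eps,-\eps)\}\times C$. These pushes avoid $\Int U$ and produce the loops $\alpha^n\cdot\partial\Delta$, $\beta$, $\gamma$ and $\delta$. Two lifts to $\partial P$ of a loop in $\Sigma$ differ by a power of $\mu$, as do two connecting paths in the ball, and $\mu$ is central in $\pi_1(\partial P)$. Hence $\alpha^n,\beta,\gamma,\delta$ equal $a_1,b_1,a_2,b_2$ times powers of $\mu$, and
\[
[a_1,b_2]=[\alpha^n,\delta]=1,\qquad [a_2,b_1]=[\gamma,\beta].
\]
By \eqref{Relations}, killing $[a_2,b_1]$ kills $\alpha$ and $m$. It then kills $\mu=[\alpha,\beta]^{\pm1}$, and so also $a_1$. This proves (3). Killing $\pi_1(\Sigma)$ in $\pi_1(W)$ kills $\beta,\gamma,\delta$ and then $\alpha$, which proves (2).
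\end{proof}

\subsection{The surface bundle}\label{Bundle}
The half-turn of the octagon exchanges $a_1$ with $a_2$ and $b_1$ with $b_2$. Following it by a Dehn twist about a curve parallel to $b_1$ gives a based diffeomorphism $\phi$ of $\Sigma$ with
\begin{equation}\label{Monodromy}
a_1\mapsto a_2,\qquad a_2\mapsto a_1b_1,\qquad b_2\mapsto b_1,\qquad b_1\mapsto b_2.
\end{equation}
Both maps can be taken to preserve one area form. Define
\[
Y=\Sigma\times[-1,1]\,/\,(z,1)\sim(\phi(z),-1),\qquad \kappa=c\times\{1/2\}\subset Y,
\]
and regard $\Sigma$ as $\Sigma\times\{0\}$.

\begin{lemma}\label{Kill}
In $\pi_1(Y\setminus\kappa)$, the element $[a_2,b_1]$ is conjugate to $[a_1,b_2]$. The normal closure of $a_1$ contains the image of $\pi_1(\Sigma)$ and the meridian of $\kappa$.
\end{lemma}

\begin{proof}
Let $y$ be the loop traced by the base point. The loops $a_1,a_2,b_2$ miss $c$, so the annuli that they sweep out around $Y$ miss $\kappa$. Therefore
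\[
y^{-1}a_1y=a_2,\qquad y^{-1}a_2y=a_1b_1,\qquad y^{-1}b_2y=b_1.
\]
The first and third relations give the conjugacy. If $a_1$ is killed, the three relations kill $a_2$, $b_1$ and $b_2$ in turn. The annulus swept out by $b_1$ meets $\kappa$ once, so the meridian is conjugate to $(y^{-1}b_1yb_2^{-1})^{\pm1}$ and is killed as well.
\end{proof}

The manifold $S^1\times Y$ is an aspherical $\Sigma$-bundle over a 2-torus with coordinates $(x,y)$. We also write $x,y$ for the coordinate loops on the section through the base point. The sum of the fiber area form and $dx\wedge dy$ is symplectic, and
\[
T=S^1\times\kappa
\]
is a Lagrangian torus. Let $Q$ be the part of the bundle over the complement of the disk $x^2+y^2<\eps^2$, so that $\partial Q=\Sigma\times S^1$. Let $Q'$ be obtained from $Q$ by Luttinger surgery on $T$ along its $S^1$ factor. The 3-manifold $Y_\eps=\{\eps\}\times Y$ lies in $Q$. It meets $T$ in $\kappa$, and it meets $\partial Q$ in the fiber $\Sigma_0$ over $(\eps,0)$.

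\subsection{Two symplectic 4-manifolds and their fundamental groups}
Fix $k$. Glue along $\Sigma\times S^1$, matching the two copies of $\Sigma_0$ and their generators, to form
\[
N=P\cup Q\qquad\text{and}\qquad M=P\cup Q'.
\]

\begin{proposition}\label{Groups}
The manifolds $M$ and $N$ are minimal and symplectic, with $\chi=k+3$ and $\sigma=1-k$. Their fundamental groups are $\Z$ and $\Z^2$, respectively. In both of them $P$ is liftable, the torus $R$ is Lagrangian, and $m$ is null-homotopic in the complement of $R$.
\end{proposition}

\begin{proof}
The manifold $N$ is a symplectic sum of $W$ and $S^1\times Y$, and $M$ is a Luttinger surgery on $N$. Both operations take place away from $R$. The symplectic assertions and the values of $\chi$ and $\sigma$ follow from (S1)--(S3) and Proposition \ref{Block}(1).

In $\pi_1(N\setminus(T\cup R))$ we have $[a_1,b_2]=1$ by Proposition \ref{Block}(3), and so $[a_2,b_1]=1$ by Lemma \ref{Kill}. The same two results then give first $a_1=\mu=m=1$, and next that $\pi_1(\Sigma)$ and the meridian of $T$ are killed. By Proposition \ref{Block}(2), the group $\pi_1(P)$ is normally generated by $\pi_1(\Sigma)$ and $\mu$, so its image in $\pi_1(N\setminus T)$ is trivial. The Seifert-van Kampen theorem now gives
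\[
\pi_1(N\setminus T)=\pi_1(N)=\pi_1(Q)/\langle\!\langle\pi_1(\partial Q)\rangle\!\rangle=\langle x,y\mid[x,y]\rangle.
\]
The surgery on $T$ adds the relation $x=1$.
\end{proof}

\section{Surfaces that lift to the universal cover.}\label{Surfaces}

Let $X$ be $M$ or $N$, and fix a lift of $P$ to $\widetilde X$. A class in $H_2(P)$ that comes from $\partial P$ is orthogonal to all of $H_2(P)$, and its intersection number with a relative cycle can be computed in $\partial P$. Let $I\subset S^1$ be the half circle $y\geq0$, which has $1$ as an endpoint.

\begin{lemma}\label{Lattice}
There are a compact connected oriented surface $D$ and an embedding $D\times I\subset P$ that meets $\partial P$ in $\partial D\times I=c\times I$. They can be chosen so that the subgroup
\[
D^\perp=\{z\in H_2(P): z\cdot D=0\}
\]
contains an odd unimodular lattice $L$ of rank $b_2(W)-2$ and signature $1-k$.
\end{lemma}

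\begin{proof}
The classes of $\Sigma$ and $F$ span a unimodular sublattice of $H_2(W)$ of signature zero. Its orthogonal complement is unimodular of the stated rank and signature, and it is odd because $8$ does not divide $1-k$. Classes orthogonal to $\Sigma$ come from $P$, so this complement lifts to a lattice $L\subset H_2(P)$.

By Proposition \ref{Block}(3), the curve $c\subset\Sigma_0$ is null-homologous in $P$, so it bounds a surface $D$. Define $D\cdot D$ by pushing $\partial D$ in the $S^1$ direction. Orient the torus $\rho=b_1\times S^1\subset\partial P$ so that $\rho\cdot D=1$. Adding a class $z\in H_2(P)$ to $D$ changes $D\cdot D$ by $2z\cdot D+z\cdot z$. We first add an odd class of $L$, if necessary, and then a multiple of $\rho$, to reach $D\cdot D=0$. A connected embedded representative then has relative normal Euler number zero, and so it thickens to the required $D\times I$. Finally, replace each $\ell\in L$ by $\ell-(\ell\cdot D)\rho$. This does not change the form on $L$.
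\end{proof}

From now on $D$ stands for $D\times\{1\}$. We use it to close up other surfaces.

\begin{lemma}\label{Capping}
Let $O\subset X\setminus\Int P$ be a path-connected subset that contains $\Sigma_0$, and let $\zeta$ be a loop in the normal closure of $a_1$ in $\pi_1(O)$. Suppose that $\zeta=\partial G$, where $G$ is either a connected singular surface in $P$ or a disk disjoint from $P$. Then $G$ extends, by a planar surface in $O$ and copies of $\pm D$, to a closed liftable singular surface $\widehat G$. For a suitable lift,
\[
\lambda(z,\widehat G)=z\cdot G\qquad\text{for all }z\in D^\perp.
\]
\end{lemma}

\begin{proof}
An expression of $\zeta$ as a product of conjugates of $a_1^{\pm1}$ gives a singular planar surface in $O$ bounded by $\zeta$ and copies of $\pm c$. Cap its boundary with $G$ and copies of $\pm D$. The group $\pi_1(\widehat G)$ is normally generated by the fundamental groups of the caps, which are liftable. So $\widehat G$ is liftable. Each copy of $D$ contributes a multiple of $z\cdot D=0$ to $\lambda(z,\widehat G)$, and only the contribution of $G$ remains.
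\end{proof}

\begin{lemma}\label{Compression}
There are classes $u,v\in\pi_2(N)$, both orthogonal to $D^\perp$, with $\lambda(u,u)=0$ and $\lambda(u,v)=1$.
\end{lemma}

\begin{proof}
Let $J\subset I$ be the arc on which $|x|\leq\eps/2$. Extend $D\times J$ into $Q$ by moving $c\times J$ in the $y$ direction up to the level $y=1/2$. The enlarged copy of $D\times J$ is embedded, it misses $Y_\eps\cup D$, and it meets $T$ in the annulus $\partial D\times J$. Replace this annulus of $T$ by $D\times\partial J$, and call the resulting embedded surface $u$.

The surface $u$ is an annulus capped by two parallel copies of $D$ in $P$. It is therefore liftable and orthogonal to $D^\perp$, as in the previous proof. It is homologous to $T$, so $\lambda(u,u)=T\cdot T=0$.

By Lemma \ref{Kill}, we may apply Lemma \ref{Capping} to a meridian disk of $\kappa$ in $Y_\eps$, with $O=Y_\eps\setminus\kappa$. This gives a liftable surface $v$ in $Y_\eps\cup D$ that is orthogonal to $D^\perp$. Since $u\cap(Y_\eps\cup D)=\kappa$, the surfaces $u$ and $v$ meet only at the center of the meridian disk, where they are transverse. A choice of lift and orientation makes $\lambda(u,v)=1$.
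\end{proof}

\section{The homeomorphism types.}\label{Prototypes}

\begin{theorem}\label{Homeo}
Let $X$ be $M$ or $N$, and let $\pi=\pi_1(X)$. Then $X$ is homeomorphic to $2\CP^2\cs(k+1)\CPbar^2\cs X_\pi$, and $[R]\neq0$ in $H_2(X;\R)$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{Criterion}, taking for the $\ell_i$ a basis of the lattice $L$ of Lemma \ref{Lattice}. Since $\chi(X)=k+3$ and $\sigma(L)=1-k$, it will give $a=2$ and $b=k+1$.

If $X=N$, let $(u_1,v_1)$ be the pair of Lemma \ref{Compression}. If $X=M$, let $u_1$ be the class of $\Sigma\times\{-1\}\subset\partial P$, which lies in $D^\perp$. In $\pi_1(Q')$, the normal closure of $a_1$ contains the meridian of $T$ by Lemma \ref{Kill}. It thus contains $x$, by the surgery relation, and so it contains $\mu$, which is conjugate to $[x,y]^{\pm1}$. Lemma \ref{Capping} with $O=Q'$ extends the punctured torus $F\cap P$ to a class $v_1$. In both cases $u_1$ is isotropic and orthogonal to $L$, and $\lambda(u_1,v_1)=\pm1$.

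If $k\leq3$, then $L$ has rank $k+1=\chi(X)-2$, and Lemma \ref{Criterion} applies with $r=1$. The closed surface $G$ of Proposition \ref{Block}(4) shows that $[R]\neq0$.

If $k\geq4$, then $L$ has rank $\chi(X)-4$ and we need a second pair. Let $u_2=[R]$. This class comes from $c'\times S^1\subset\partial P$ with $c'\cap c=\emptyset$. So it lies in $D^\perp$, and it is orthogonal to itself, to $L$ and to $u_1$. The boundary of the surface $G$ of Proposition \ref{Block}(4) lies in $\Sigma_0$. Lemmas \ref{Kill} and \ref{Capping}, with $O=Y_\eps\setminus\nu(\kappa)$, give a class $v_2=\widehat G$ with
\[
\lambda(u_2,v_2)=R\cdot G=\pm1.
\]
In particular, $R\cdot\widehat G=\pm1$ in $X$, and $[R]\neq0$. If $X=N$, then $\lambda(u_2,v_1)=0$ by Lemma \ref{Compression}. If $X=M$, then $\lambda(u_1,v_2)=u_1\cdot G=0$, because $\partial G$ misses $\Sigma\times\{-1\}$. In either case $(\lambda(u_i,v_j))$ is triangular with diagonal entries $\pm1$, and Lemma \ref{Criterion} applies with $r=2$.
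\end{proof}

Now form the manifolds $X_p$ of \eqref{Xp} from $X$, $R$ and $m$.

\begin{proposition}\label{HomeoFamily}
The knot exterior $V_p$ is liftable in $X_p$, and $X_p$ is homeomorphic to $X$.
\end{proposition}

\begin{proof}
The knot group is normally generated by its meridian $m$, which is null-homotopic in $X\setminus\nu(R)$ by Proposition \ref{Groups}. So $V_p$ is liftable. By the Seifert-van Kampen theorem, $\pi_1(X_p)$ is then the quotient of $\pi_1(X\setminus\nu(R))$ by the meridian of $R$. Thus $f\colon X_p\to X$ is an isomorphism on fundamental groups.

The preimage of $S^1\times V_p$ in the universal cover is the product of $V_p$ with a covering space of $S^1$. Since $V_p\to V_0$ is a homology equivalence, the Mayer-Vietoris sequence shows that $f$ lifts to a homology equivalence of universal covers. Hence $f$ is a degree one homotopy equivalence, and it induces an isometry of equivariant intersection forms. These forms are odd, so Theorem \ref{Classification} applies.
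\end{proof}

\section{Stabilization of the knot surgeries.}\label{Stab}

For simply connected manifolds, results like the next one go back to Auckly \cite{Auckly} and Akbulut \cite{Akbulut}. The round handle proof of \cite{BS, Baykur} carries over because $V_p$ is liftable.

\begin{proposition}\label{Stabilization}
The manifolds $X_p\cs(S^2\times S^2)$ and $X_{p+1}\cs(S^2\times S^2)$ are diffeomorphic for every $p\in\N$.
\end{proposition}

\begin{proof}
The knots $K_p$ and $K_{p+1}$ differ by a crossing change. So $V_{p+1}$ is obtained from $V_p$ by $\pm1$ surgery on a circle $\eta$ that has linking number zero with $K_p$, and this preserves the meridian and the longitude. Let $\eta'\subset V_{p+1}$ be the core of the surgery.

Attaching $S^1\times(D^2\times D^2)$ to $X_p\times[0,1]$ along $S^1\times\eta$ gives a cobordism from $X_p$ to $X_{p+1}$. Cutting $S^1$ into two arcs splits the attached piece into a 2-handle with attaching circle $\eta$ and a 3-handle with belt circle $\eta'$. The middle level is therefore both a surgery on $\eta\subset X_p$ and a surgery on $\eta'\subset X_{p+1}$.

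Both circles are null-homotopic by Proposition \ref{HomeoFamily}, so each surgery is a connected sum with an $S^2$-bundle over $S^2$. The bundle can be taken to be trivial. Indeed, by Theorem \ref{Homeo} and Proposition \ref{HomeoFamily}, each $X_p$ contains an immersed sphere on which $w_2$ is non-zero. Sweeping a small circle across this sphere is, by general position, an isotopy, and it exchanges the two framings of the circle; see \cite[Section 5.2]{GS}.
\end{proof}

\section{Proof of Theorem \ref{Main}.}\label{Proof}

Fix $k$. Let $M_{p,k}$ and $N_{p,k}$ be the manifolds $X_p$ obtained from $X=M$ and $X=N$, respectively. Item (2) follows from Theorem \ref{Homeo} and Proposition \ref{HomeoFamily}. In particular, $b_2^+(X_p)$ is two or three. Item (3) follows from Proposition \ref{Stabilization} by induction on $p$.

The manifold $X_0=X$ is minimal and symplectic by Proposition \ref{Groups}, and its fundamental group is residually finite. It is irreducible by (S4), so it contains no smooth sphere of square $-1$. Since $R$ is Lagrangian and non-zero in real homology, (S1) makes it symplectic. For $p\geq1$ the knot $K_p$ is fibered of genus $p$. The product of $S^1$ with the zero surgery on $K_p$ is thus an aspherical symplectic surface bundle over $T^2$, and $X_p$ is its sum with $X$ along a symplectic section and $R$ \cite{FSknot}. By (S1) and (S2), every $X_p$ is minimal and symplectic. Since
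\[
2\chi(X_p)+3\sigma(X_p)=2(k+3)+3(1-k)=9-k>0,
\]
item (1) follows from (S4).

Finally, $\Sw_X\neq0$ by (S4), so the $X_p$ are pairwise non-diffeomorphic by \eqref{SWformula}. Orientation-reversing diffeomorphisms are excluded because the signature is non-zero. \hfill$\square$

\end{document}
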